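\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremquote}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\nconn}{\nleftrightarrow}

\title{Invasion percolation is fractal in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that invasion percolation on $\Z^d$ obeys power-law bounds for every $d\ge2$. The radius and the volume of the first pond have polynomial tails, and the probability that a vertex is invaded decays polynomially with its distance from the origin. Almost surely, the upper and lower mass dimensions of the invaded region lie strictly between $1$ and $d$, and the largest weight invaded after time $n$ approaches $p_c$ at a polynomial rate. The proofs start from Feng's recent results on critical percolation and pass through a bound on finite clusters that holds at all supercritical levels simultaneously.
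\end{abstract}

\section{Introduction}

Invasion percolation is a basic example of self-organised criticality. Its growth rule has no parameter, yet simulations going back to Wilkinson and Willemsen \cite{WW} show a fractal cluster and power laws like those of critical Bernoulli percolation. The rigorous study of these predictions was begun by Chayes, Chayes and Newman \cite{CCN}.

In the plane they have been confirmed. The volume of the invaded region was estimated in \cite{Zhang,Jarai}, and its `ponds' were compared with critical clusters in \cite{BPSV,BJV,DSV}. That work depends on planar duality and on Kesten's near-critical theory. Regular trees are treated in \cite{AGHS}. For $d\ge11$ it was shown very recently that a vertex $x$ is invaded with probability of order $\|x\|^{4-d}$ \cite{high}. In the dimensions in between, even the absence of an infinite critical cluster was open until 2026 (see \cite{KN,WY} and the account in \cite{Feng}). Feng \cite{Feng} has since proved that critical clusters have polynomial tails. Ponds, however, are \emph{supercritical} clusters, each at its own random level, and the invasion runs through infinitely many of them. Here we bridge this gap and obtain power-law bounds for the invasion in every dimension.

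This section contains the definitions and the results; Section~\ref{proofs} contains the proofs. Standard facts on percolation can be found in \cite{Grimmett}.

\smallskip
Fix $d\ge2$. Give the nearest-neighbour edges of $\Z^d$ independent weights $\tau(e)$, uniform on $[0,1]$. Start with $V_0=\{0\}$. At step $i\ge1$, let $e_i$ be the lightest edge not chosen before that has an endpoint in $V_{i-1}$, and obtain $V_i$ by adding its endpoints to $V_{i-1}$. The invaded region is $V_\infty=\bigcup_iV_i$. An edge is \emph{$p$-open} if $\tau(e)<p$. The $p$-open edges form a configuration $\omega_p$ of Bernoulli percolation. We denote its law by $P_p$, and by $P_{cr}$ when $p=p_c$.

Almost surely $\limsup_i\tau(e_i)=p_c$ \cite{CCN,HPS}. Since all $p_c$-open clusters are finite, infinitely many invaded edges are heavier than $p_c$. Hence there is a heaviest invaded edge $\hat e_1$, a heaviest edge $\hat e_2$ among those invaded after $\hat e_1$, and so on. These edges are the \emph{outlets}, and their weights $\hat\tau_1>\hat\tau_2>\cdots$ decrease to $p_c$. In the language of \cite{SN}, the vertices invaded before $\hat e_1$ form the \emph{first pond} $\hat V$.

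We write $\|\cdot\|$ for the supremum norm, $B(x,n)=\{y:\|y-x\|\le n\}$ and $\partial B(x,n)=\{y:\|y-x\|=n\}$, omitting $x$ when $x=0$. The radius of the first pond is $\hat R=\max_{x\in\hat V}\|x\|$. In Bernoulli percolation, $\cC(0)$ is the open cluster of the origin, $\theta(p)=P_p(0\conn\infty)$ and
\[
\pi(n)=P_{cr}(0\conn\partial B(n)),\qquad n\ge0 .
\]

Our starting point is the following result of van den Berg, J\'arai and V\'agv\"olgyi, in which $\asymp$ means equality up to constant factors.

\begin{theoremquote}[\cite{BJV}]
For $d=2$ we have $P(\hat R\ge n)\asymp\pi(n)$ and $P(|\hat V|\ge n)\asymp P_{cr}(|\cC(0)|\ge n)$.
\end{theoremquote}

Our first theorem bounds the pond by critical quantities in any dimension. Put
\[
K(n)=\frac{n+1}{\sum_{k=0}^n\pi(k)},\qquad
m(\varepsilon)=E_{cr}\big[\min\{1,\varepsilon^2|\cC(0)|\}\big].
\]

\begin{theorem}\label{thm:pond}
For every $d\ge2$ there is $C<\infty$ such that
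\[
\pi(n)\le P(\hat R\ge n)\le C\,m\Big(\frac{\log n}{K(n)}\Big),\qquad n\ge2 .
\]
\end{theorem}

\begin{corollary}\label{cor:pond}
For every $d\ge2$ there are $0<a<A<\infty$ such that, for all large $n$, both $P(\hat R\ge n)$ and $P(|\hat V|\ge n)$ lie between $n^{-A}$ and $n^{-a}$.
\end{corollary}

The main result concerns the whole invaded region.

\begin{theorem}\label{thm:fractal}
For every $d\ge2$ there are $a>0$ and $C<\infty$ such that
\begin{equation}\label{eq:g}
P(x\in V_\infty)\le C\|x\|^{-a},\qquad x\ne0,
\end{equation}
and such that almost surely, for all large $n$,
\begin{equation}\label{eq:dim}
n^{1+a}\le|V_\infty\cap B(n)|\le n^{d-a}.
\end{equation}
\end{theorem}

The last theorem says how fast the process tunes itself to the critical point.

\begin{theorem}\label{thm:rate}
For every $d\ge2$ there are $0<a<A<\infty$ such that almost surely, for all large $n$,
\[
n^{-A}\le\max_{i>n}\tau(e_i)-p_c\le n^{-a}.
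\]
\end{theorem}

\noindent\textbf{Remark.} The exponents we obtain are explicit in terms of $d$ and the exponent $\alpha$ in \eqref{eq:decay}, but they are far from optimal. In particular, we do not prove that the up-to-constants comparison of \cite{BJV} extends to $d\ge3$. Corollary~\ref{cor:pond} gives only $\log P(\hat R\ge n)\asymp\log\pi(n)$.

\smallskip
The argument has three parts. First we extend the mean-field bound of Duminil-Copin and Tassion \cite{DT} from a vertex to a path, gaining a factor $K(n)$. With Feng's path inequality, this shows that finite clusters at level $p_c+\varepsilon$ rarely reach beyond a distance polynomial in $1/\varepsilon$. (For comparison, the bound on the correlation length in \cite{DKT} is exponential in $\varepsilon^{-2}$.) Next we use the fact that the outlet weights decrease, which makes long chains of small ponds unlikely. Finally we show that, at every level above $p_c$, a cluster that reaches distance $r$ has far more than $r$ vertices with overwhelming probability.

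\section{Proofs of the main results}\label{proofs}

The letters $c$ and $C$ denote positive finite constants that depend only on $d$ and may change from line to line. In connection events a path is identified with its vertex set. A path called \emph{fixed} is deterministic and need not be open.

\subsection{Preliminaries}

We use four results from the literature.

\begin{enumerate}
\item \textbf{Critical decay} (\cite[Theorem 1]{Feng} for $d\ge3$; classical for $d=2$). There is $\alpha=\alpha(d)\in(0,1)$ such that
\begin{equation}\label{eq:decay}
cn^{-(d-1)/2}\le\pi(n)\le Cn^{-\alpha},\qquad n\ge1 .
\end{equation}

\item \textbf{Path inequality} (\cite[Theorem 2]{Feng}). Consider independent bond percolation with arbitrary edge probabilities on a finite graph. Let $o$ be a vertex and let $A,T$ be vertex sets, with $o\notin A$ and $P(o\conn A)>0$. Then
\begin{equation}\label{eq:path}
P(o\nconn T\mid o\conn A)\le\max_\gamma P(\gamma\nconn T)^{1/3},
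\end{equation}
where $\gamma$ ranges over the fixed self-avoiding paths from $o$ that end on their first visit to $A$. Related results of Demin are described in \cite{Feng}.

\item \textbf{Three-point inequality} (Gladkov \cite{Gladkov}). For Bernoulli bond percolation on a finite graph and any vertices $x,y,z$,
\begin{equation}\label{eq:three}
P(x\conn y,\ x\conn z)^2\le8\,P(x\conn y)P(x\conn z)P(y\conn z).
\end{equation}

\item \textbf{Critical boundary sum} (\cite{DT}). For every finite $S\subset\Z^d$ and every $x\in S$,
\begin{equation}\label{eq:phi}
\sum_{\langle y,z\rangle:\,y\in S,\,z\notin S}P_{cr}(x\conn y\text{ in }S)\ge\frac1{p_c}\ge1 .
\end{equation}
\end{enumerate}

The BK inequality gives
\begin{equation}\label{eq:two}
P_{cr}(x\conn y)\le\pi(\lfloor\|x-y\|/2\rfloor)^2 .
\end{equation}
By \eqref{eq:decay} and \eqref{eq:two}, for every integer $r\ge1$,
\[
m(\varepsilon)\le\pi(r)+\varepsilon^2E_{cr}|\cC(0)\cap B(r)|\le C\big(r^{-\alpha}+\varepsilon^2r^{d-2\alpha}\big).
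\]
For $\varepsilon\le1$ take $r=\lceil\varepsilon^{-2/(d-\alpha)}\rceil$. Together with the definition of $K$ and the trivial bound $m\le1$, this gives
\begin{equation}\label{eq:Km}
cn^\alpha\le K(n)\le n+1,\qquad m(\varepsilon)\le C\varepsilon^\beta,\quad\text{where }\beta=\frac{2\alpha}{d-\alpha}.
\end{equation}
We also note that $m(\varepsilon)\ge\min\{1,\varepsilon^2\}$, and that $m(\lambda\varepsilon)\le\lambda^2m(\varepsilon)$ for $\lambda\ge1$.

The next lemma is a form of an inequality of Newman \cite{Newman}. We include the short entropy proof, which follows \cite{DM,Hutchcroft}.

\begin{lemma}\label{lem:theta}
For $0<\varepsilon\le(1-p_c)/2$ we have $\theta(p_c+\varepsilon)\le Cm(\varepsilon)$.
\end{lemma}

\begin{proof}
Let $p=p_c+\varepsilon$ and $v=\lceil\varepsilon^{-2}\rceil$. Explore $\cC(0)$ one edge at a time, until it is exhausted or $v$ vertices have been found. At most $2d\min\{|\cC(0)|,v\}$ edges are examined. By the chain rule, the law of this exploration under $P_{cr}$ has relative entropy at most
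\[
C\varepsilon^2E_{cr}\min\{|\cC(0)|,v\}\le Cm(\varepsilon)
\]
with respect to its law under $P_p$. The relative entropy of $\mu$ with respect to $\nu$ is at least $(\sqrt{\mu(E)}-\sqrt{\nu(E)})^2$ for every event $E$. Hence
\[
\theta(p)\le P_p(|\cC(0)|\ge v)\le2P_{cr}(|\cC(0)|\ge v)+Cm(\varepsilon)\le Cm(\varepsilon).\qedhere
\]
\end{proof}

We now describe the later ponds. Let $W_k$ be the set of vertices invaded before $\hat e_k$ is chosen, and let $W_0=\emptyset$. The \emph{$k$-th pond} is $\hat V_k=W_k\setminus W_{k-1}$. The ponds are finite and disjoint, their union is $V_\infty$, and $\hat V_1=\hat V$. Put $v_1=0$. The following facts are standard.

\begin{lemma}\label{lem:ponds}
Almost surely the following hold for all $k\ge1$.
\begin{itemize}
\item[(a)] The outlet $\hat e_k$ joins $\hat V_k$ to a vertex $v_{k+1}\in\hat V_{k+1}$.
\item[(b)] The pond $\hat V_k$ is the $\hat\tau_k$-open cluster of $v_k$.
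\item[(c)] If $\hat\tau_k<p$, then $\hat V_k$ lies in an infinite $p$-open cluster.
\end{itemize}
\end{lemma}

\begin{proof}
When $\hat e_k$ is chosen, all other uninvaded edges touching $W_k$ are heavier than $\hat e_k$, so none of them is ever invaded. Since the invasion continues, $\hat e_k$ has an endpoint $v_{k+1}\notin W_k$, and the edges invaded after $\hat e_k$ grow a connected graph from $v_{k+1}$ that avoids $W_k$. This gives (a), by induction on $k$.

It also shows that $\hat V_k$ is connected by edges lighter than $\hat\tau_k$. An edge leaving $\hat V_k$ is either $\hat e_{k-1}$ or is available when $\hat e_k$ is chosen, so its weight is at least $\hat\tau_k$. This proves (b). Finally, $\bigcup_{j\ge k}\hat V_j$ is connected by edges of weight at most $\hat\tau_k$, which gives (c).
\end{proof}

The levels $\hat\tau_k$ are random, so we need estimates that hold at all levels at once. This costs only a polynomial factor.

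\begin{lemma}\label{lem:levels}
Let $n\ge1$, let $D$ be a decreasing event, and let $E=\{0\conn\partial B(n)\}\cap D$. For $p\in[p_c,1]$,
\[
P\big(\omega_q\in E\text{ for some }q\in[p,1]\big)\le Cn^d\sup_{q\in[p,1]}P_q(E).
\]
\end{lemma}

\begin{proof}
Suppose that $\omega_q\in E$ for some $q\ge p$, and that $\omega_p\notin E$. Since $\omega_p\in D$, there is no $p$-open path from $0$ to $\partial B(n)$. Take a $q$-open path in $B(n)$ from $0$ to $\partial B(n)$, and let $e$ be its heaviest edge. Then $p\le\tau(e)<q$. The configuration $\omega^e=\{f:\tau(f)\le\tau(e)\}$ contains this path and is contained in $\omega_q$, so $\omega^e\in E$.

For a fixed edge $e$, given $\tau(e)=s\ge p$, the law of $\omega^e$ is $P_s(\,\cdot\mid e\text{ is open})$. Under this law $E$ has probability at most $P_s(E)/p_c$. Now sum over the edges of $B(n)$ and add $P_p(E)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pond}}

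Say that a path \emph{spans distance $n$} if its endpoints are at distance at least $n$. Such a path contains vertices $x_0,\dots,x_n$, where $x_i$ is its first vertex at distance $i$ from its starting point. Note that $\|x_i-x_j\|\ge|i-j|$.

The next lemma says that, in any domain and seen from any vertex, the path is worth at least $K(n)/12$ single vertices. A similar second-moment estimate along paths is used for critical percolation on $\Z^3$ in \cite{three}.

\begin{lemma}\label{lem:capacity}
Let $S\subset\Z^d$ be finite and let $\gamma\subset S$ be a fixed path spanning distance $n$. For every $y\in S$,
\[
P_{cr}(\gamma\conn y\text{ in }S)\ge\frac{K(n)}{12}\cdot\frac1{n+1}\sum_{i=0}^nP_{cr}(x_i\conn y\text{ in }S).
\]
\end{lemma}

\begin{proof}
Let $u_i=P_{cr}(x_i\conn y\text{ in }S)$, and let $Z$ be the number of indices $i$ with $x_i\conn y$ in $S$. We may assume that $E_{cr}Z=\sum_iu_i>0$. Apply \eqref{eq:three} in the graph induced by $S$, then \eqref{eq:two}, and then $\sqrt{u_iu_j}\le(u_i+u_j)/2$. This gives
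\[
E_{cr}Z^2\le\sqrt8\sum_{i,j}\pi(\lfloor|i-j|/2\rfloor)\sqrt{u_iu_j}
\le4\sqrt8\,\Big(\sum_{k=0}^n\pi(k)\Big)E_{cr}Z,
\]
since for fixed $i$ each value of $\lfloor|i-j|/2\rfloor$ occurs at most four times. The lemma follows from $P_{cr}(Z>0)\ge(E_{cr}Z)^2/E_{cr}Z^2$ and $4\sqrt8<12$.
\end{proof}

The bound is linear in the connection probabilities and uniform in $S$. We can therefore insert it into the differential inequality of \cite{DT}.

\begin{proposition}\label{prop:finite}
For $p\in[p_c,1]$ and $n\ge1$,
\[
P_p\big(0\conn\partial B(n),\ 0\nconn\infty\big)\le\exp\{-(p-p_c)K(n)/36\}.
\]
\end{proposition}

\begin{proof}
Let $N>n$ and work in the graph $B(N)$. Let $\gamma\subset B(n)$ be a fixed path from $0$ to $\partial B(n)$, and put $f(q)=P_q(\gamma\nconn\partial B(N))$. Let $\mathcal S\subset B(N-1)$ be the set of vertices not connected to $\partial B(N)$, so that $f(q)=P_q(\gamma\subset\mathcal S)$.

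The event $\{\mathcal S=S\}$ does not depend on the edges with both endpoints in $S$. Suppose that it occurs, with $\gamma\subset S$. An edge $\langle y,z\rangle$ with $y\in S$ and $z\notin S$ is then pivotal for $\{\gamma\conn\partial B(N)\}$ whenever $\gamma\conn y$ in $S$. For $q\in(p_c,1)$, Russo's formula yields
\[
-f'(q)\ge\sum_{S\supset\gamma}P_q(\mathcal S=S)\sum_{\langle y,z\rangle:\,y\in S,\,z\notin S}P_q(\gamma\conn y\text{ in }S).
\]
In the inner sum, bound $P_q$ from below by $P_{cr}$, apply Lemma~\ref{lem:capacity}, and use \eqref{eq:phi} for each $x_i$. This shows that the inner sum is at least $K(n)/12$. Hence $-f'\ge K(n)f/12$, and
\[
f(p)\le\exp\{-(p-p_c)K(n)/12\}.
\]
This holds for every $\gamma$. Apply \eqref{eq:path} with $A=\partial B(n)$ and $T=\partial B(N)$, and let $N\to\infty$.
\end{proof}

Let $F(x,n,p)$ be the event that, for some $q\in[p,1]$, the $q$-open cluster of $x$ is finite and meets $\partial B(x,n)$. By Proposition~\ref{prop:finite} and Lemma~\ref{lem:levels},
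\begin{equation}\label{eq:F}
P(F(x,n,p))\le Cn^d\exp\{-(p-p_c)K(n)/36\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:pond}]
The lower bound holds because $\hat V$ contains the $p_c$-open cluster of $0$.

For the upper bound put $\delta=\log n/K(n)$ and $p=p_c+36(d+2)\delta$. By \eqref{eq:Km}, $\delta\to0$. We may therefore assume that $n$ is large enough for Lemma~\ref{lem:theta} to apply, absorbing the remaining $n$ into the constant.

If $\hat\tau_1<p$, then $0$ lies in an infinite $p$-open cluster. If $\hat\tau_1\ge p$ and $\hat R\ge n$, then $F(0,n,p)$ occurs, by Lemma~\ref{lem:ponds}(b). Consequently
\[
P(\hat R\ge n)\le\theta(p)+P(F(0,n,p))\le Cm(\delta)+Cn^{-2}.
\]
Since $K(n)\le n+1$, we have $m(\delta)\ge cn^{-2}$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pond}]
We have $\alpha\beta>2\alpha^2/d$. Thus Theorem~\ref{thm:pond}, \eqref{eq:decay} and \eqref{eq:Km} give
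\[
cn^{-(d-1)/2}\le P(\hat R\ge n)\le Cn^{-2\alpha^2/d}.
\]
For the volume, use $\hat R+1\le|\hat V|\le(2\hat R+1)^d$.
\end{proof}

\subsection{Proof of the upper bounds in Theorem \ref{thm:fractal}}

By \eqref{eq:F}, a pond whose level is well above $p_c$ is small. We must also exclude a long succession of such ponds.

A \emph{chain} of length $M$ is a sequence of oriented edges $f_1,\dots,f_M$. If $w_i$ is the head of $f_i$ and $w_0=0$, the \emph{steps} of the chain are the numbers $\|w_i-w_{i-1}\|$, $1\le i\le M$. The chain is \emph{descending} if $\tau(f_1)>\dots>\tau(f_M)$. A fixed chain is descending with probability at most $1/M!$. The outlets $\hat e_1,\dots,\hat e_M$ form a descending chain with heads $v_2,\dots,v_{M+1}$.

Let $U(p)$ be the union of the ponds $\hat V_k$ with $\hat\tau_k\ge p$. For large integers $\ell$ define
\[
M_\ell=\big\lceil2d\,\mathrm e^2(2\ell+1)^d\big\rceil,\qquad N_\ell=\ell M_\ell,\qquad
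p_\ell=p_c+36(d^2+2d+2)\frac{\log\ell}{K(\ell)} .
\]
Note that $N_\ell\asymp\ell^{d+1}$.

\begin{proposition}\label{prop:capture}
For all large $\ell$ we have $P\big(U(p_\ell)\not\subset B(N_\ell)\big)\le C\ell^{-2}$.
\end{proposition}

\begin{proof}
We drop the subscript $\ell$. By \eqref{eq:F}, the probability that $F(x,\ell,p)$ occurs for some $x\in B(N)$ is at most
\[
C\ell^{d(d+1)}\,\ell^d\,\ell^{-(d^2+2d+2)}=C\ell^{-2}.
\]
Suppose that none of these events occurs. If $\hat\tau_k\ge p$ and $v_k\in B(N)$, then Lemma~\ref{lem:ponds} gives $\hat V_k\subset B(v_k,\ell-1)$ and $\|v_{k+1}-v_k\|\le\ell$. By induction, these conclusions hold for every $k\le M$ with $\hat\tau_k\ge p$, and all these ponds lie in $B(N)$.

So if $U(p)\not\subset B(N)$, then $\hat\tau_M\ge p$, and the first $M$ outlets form a descending chain with all steps at most $\ell$. The probability that such a chain exists is at most
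\[
\frac{\big(2d(2\ell+1)^d\big)^M}{M!}\le\Big(\frac{2d\,\mathrm e\,(2\ell+1)^d}{M}\Big)^M\le\mathrm e^{-M}\le\ell^{-2}.\qedhere
\]
\end{proof}

To prove \eqref{eq:g}, let $\|x\|$ be large and take the largest $\ell$ with $N_\ell<\|x\|$. Then $\ell\ge c\|x\|^{1/(d+1)}$. If $x\in V_\infty$, then by Lemma~\ref{lem:ponds}(c) either $x\in U(p_\ell)$ or $x$ lies in an infinite $p_\ell$-open cluster. Proposition~\ref{prop:capture}, Lemma~\ref{lem:theta} and \eqref{eq:Km} give
\[
P(x\in V_\infty)\le C\ell^{-2}+C(\ell^{-\alpha}\log\ell)^\beta\le C\|x\|^{-a_1},\qquad a_1=\frac{2\alpha^2}{d(d+1)} .
\]
It follows that $E|V_\infty\cap B(n)|\le Cn^{d-a_1}$. Apply Markov's inequality and the Borel--Cantelli lemma along $n=2^j$, and use monotonicity in $n$. This proves the upper bound in \eqref{eq:dim} for every $a<a_1$. \qed

\subsection{Proof of the lower bound in Theorem \ref{thm:fractal}}

We first show that thin clusters are very rare. Let $b=\alpha/(3d)$, and let $\cC_r$ be the set of vertices connected to $0$ in $B(r)$.

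\begin{proposition}\label{prop:thin}
For all large $r$, uniformly in $q\in[p_c,1]$,
\[
P_q\big(0\conn\partial B(r),\ |\cC_r|\le r^{1+b}\big)\le\mathrm e^{-\sqrt r}.
\]
\end{proposition}

\begin{proof}
Put
\[
k=\lfloor r^{1/(2d)}\rfloor,\qquad J=\Big\lfloor\frac r{5k}\Big\rfloor,\qquad h=(4k+1)^{-d},\qquad v=\frac{rK(k)}{2880\,d}.
\]
Attach a new vertex of degree one to each vertex of $B(r)$, by an edge that is open with probability $1-\mathrm e^{-h}$. Let $T$ be the set of new vertices. The new edges create no connections between old vertices.

Let $\gamma\subset B(r)$ be a fixed path from $0$ to $\partial B(r)$. For $0\le j<J$, let $z_j$ be its first vertex of norm $5kj$, and let $\gamma_j$ be the part of $\gamma$ from $z_j$ until it next meets $\partial B(z_j,k)$. The boxes $Q_j=B(z_j,2k)$ are disjoint and contained in $B(r)$. Let $X_j$ be the number of vertices connected to $\gamma_j$ in $Q_j$. The $X_j$ are independent, and $hX_j\le1$.

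For $x\in\gamma_j$ and $0\le i\le k$ we have $B(x,i)\subset Q_j$. Applying \eqref{eq:phi} with $S=B(x,i)$ gives
\[
\sum_{y\in\partial B(x,i)}P_{cr}(x\conn y\text{ in }Q_j)\ge\frac1{2d}.
\]
Sum this over $i$, and sum Lemma~\ref{lem:capacity} over $y\in Q_j$. We obtain
\[
E_qX_j\ge E_{cr}X_j\ge\frac{kK(k)}{24d}.
\]
Now $\mathrm e^{-t}\le1-t/2$ for $t\in[0,1]$, and $Jk\ge r/10$ for large $r$. Hence
\[
P_q(\gamma\nconn T)\le\prod_{j<J}E_q\mathrm e^{-hX_j}\le\exp\Big\{-\frac{hrK(k)}{480\,d}\Big\}=\mathrm e^{-6hv}.
\]
By \eqref{eq:path} with $A=\partial B(r)$,
\[
\mathrm e^{-hv}P_q\big(0\conn\partial B(r),\ |\cC_r|\le v\big)\le P_q\big(0\conn\partial B(r),\ 0\nconn T\big)\le\mathrm e^{-2hv}.
\]
Finally, $K(k)\ge cr^{\alpha/(2d)}$ and $h\ge cr^{-1/2}$. So $v\ge r^{1+b}$ and $hv\ge\sqrt r$ for large $r$.
\end{proof}

Let $\ell=\lfloor n^{1/(8d)}\rfloor$. We claim that almost surely the following two statements hold for all large $n$.
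\begin{itemize}
\item[(i)] Let $x\in B(n)$, let $\ell\le r\le n$ and let $q\ge p_c$. If the $q$-open cluster of $x$ meets $\partial B(x,r)$, then it has more than $r^{1+b}$ vertices in $B(x,r)$.
\item[(ii)] Every descending chain of length $M\ge\sqrt n$ with all heads in $B(n)$ has more than $M/(8d)$ steps larger than $\ell$.
\end{itemize}
By Proposition~\ref{prop:thin} and Lemma~\ref{lem:levels}, (i) fails with probability at most $Cn^{2d+1}\mathrm e^{-\sqrt\ell}$.

For (ii), we count the chains of length $M$ with heads in $B(n)$ and at most $M/(8d)$ steps larger than $\ell$. Choose the positions of these steps, then the heads, and then the tails. The number of chains is at most
\[
2^M(2\ell+1)^{dM}(2n+1)^{M/8}(2d)^M\le(Cn^{1/4})^M .
\]
For large $n$ and all $M\ge\sqrt n$ we have $(Cn^{1/4})^M/M!\le2^{-M}$. Thus (ii) fails with probability at most $2^{1-\sqrt n}$. Both failure probabilities are summable in $n$, and the claim follows.

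Take a large $n$ for which (i) and (ii) hold. Let $\hat V_L$ be the first pond that is not contained in $B(n-1)$. Then $v_1,\dots,v_L\in B(n)$. For $k\le L$ put
\[
r_k=\min\Big\{n,\ \max_{x\in\hat V_k}\|x-v_k\|\Big\},
\]
and let $I=\{k\le L:r_k\ge\ell\}$. By Lemma~\ref{lem:ponds}(a) and the triangle inequality, $\sum_{k\le L}(r_k+1)\ge n$. We show that
\begin{equation}\label{eq:large}
\sum_{k\in I}r_k\ge\frac n{32d}.
\end{equation}

Suppose first that $L\ell\le n/2$. The indices outside $I$ then contribute at most $n/2$ to $\sum_{k\le L}(r_k+1)$. Hence $\sum_{k\in I}r_k\ge n/4$.

Suppose next that $L\ell>n/2$. Then $L-1\ge\sqrt n$, so (ii) applies to the chain $\hat e_1,\dots,\hat e_{L-1}$. Its $k$-th step is $\|v_{k+1}-v_k\|$, which is at most $\ell$ unless $k\in I$. Therefore $|I|>(L-1)/(8d)\ge L/(16d)$, and $\sum_{k\in I}r_k\ge\ell|I|\ge n/(32d)$. This proves \eqref{eq:large}.

By Lemma~\ref{lem:ponds}(b) and (i), each pond $\hat V_k$ with $k\in I$ has at least $r_k^{1+b}\ge\ell^br_k$ vertices in $B(2n)$. The ponds are disjoint, so
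\[
|V_\infty\cap B(2n)|\ge\frac{\ell^bn}{32d}\ge cn^{1+\alpha/(24d^2)}.
\]
This gives the lower bound in \eqref{eq:dim} for every $a<\alpha/(24d^2)$, and completes the proof of Theorem~\ref{thm:fractal}. \qed

\subsection{Proof of Theorem \ref{thm:rate}}

By Proposition~\ref{prop:capture} and the Borel--Cantelli lemma, almost surely $U(p_\ell)\subset B(N_\ell)$ for all large $\ell$. An invaded edge of weight at least $p_\ell$ is chosen no later than the last outlet of weight at least $p_\ell$. Every edge invaded up to that time has an endpoint in $U(p_\ell)$. Hence $\tau(e_i)<p_\ell$ for all $i>2d|B(N_\ell)|$. Since $|B(N_\ell)|\asymp\ell^{d(d+1)}$ and $p_\ell-p_c\le C\ell^{-\alpha}\log\ell$, the upper bound holds for every $a<\alpha/(d(d+1))$.

For the lower bound, suppose that $\tau(e_i)<p$ for all $i>n$. Each component of the graph formed by these edges meets the finite set $V_n\subset B(n)$, so one of the components is infinite. Thus $B(n)$ meets an infinite $p$-open cluster. For $p=p_c+n^{-A}$ and large $n$, Lemma~\ref{lem:theta} and \eqref{eq:Km} bound the probability of this by
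\[
|B(n)|\,\theta(p)\le Cn^{d-A\beta}.
\]
Take $A=(d+2)/\beta$ and apply the Borel--Cantelli lemma. \qed

\end{document}
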